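\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bC}{\mathbf{C}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\oA}{\overline{A}}
\newcommand{\ob}{\overline{b}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Nj}{\mathcal{N}_J}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\jac}{jac}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\wt}{wt}
\newcommand{\Teis}[2]{\left\{\frac{#1}{#2}\right\}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}
\newtheorem{Example}{Example}

\title{On the higher order approximate jacobians of a branch\\ in any dimension and characteristic}
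\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Let $h$ be a characteristic approximate root, or more generally a semi-root, of a branch $f$. We decompose the jacobian $\jac(h,f)$ and its iterates $\jac(h,\jac(h,\dots,\jac(h,f)))$. The branch may be an irreducible plane curve in any characteristic or an irreducible quasi-ordinary hypersurface of any dimension. The decomposition holds if and only if the characteristic does not divide an explicit positive integer. For the first jacobian of a plane branch one can take for this integer the intersection multiplicity of $f$ and $h$. This generalizes a theorem of Garc\'{\i}a Barroso and Gwo\'zdziewicz. We also determine exactly when Michel's formula for the jacobian Newton diagram of a pair of reduced plane curves holds in positive characteristic.
\end{abstract}

\section{Introduction}

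\noindent Let $f=0$ be an irreducible germ of a complex plane curve. Merle \cite{Me} and Ephraim \cite{Eph} decompose the jacobian $\jac(h,f)$, for a smooth curve $h=0$, into factors whose degrees and contacts with $f$ are topological invariants of the pair. Garc\'{\i}a Barroso and Gwo\'zdziewicz obtain in \cite[Theorem 1]{GBG1} such a decomposition when $h$ is a characteristic approximate root of $f$, which is usually singular. Jacobians of arbitrary pairs of plane curves in characteristic zero are studied by Abhyankar and Assi \cite{AA}, Kuo and Parusi\'nski \cite{KP}, Michel \cite{Mi} and Gwo\'zdziewicz \cite{Gw}.

\medskip\noindent For polars, that is for smooth $h$, more is known. Casas-Alvero \cite{Ca} decomposes the polars of higher order, and his result is refined in \cite{GBG2}. Polars of quasi-ordinary hypersurfaces are treated in \cite{GBGP} and \cite{GBG3}. Garc\'{\i}a Barroso and P\l oski \cite{GBP2} give a version of Merle's theorem in positive characteristic. All these results concern a non-singular derivation $\partial/\partial y$.

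\medskip\noindent In this paper we work with the derivation $\jac(h,\cdot)$, where $h$ is a semi-root of $f$. Theorem~\ref{main} extends the decomposition of \cite{GBG1} simultaneously to higher orders, to every dimension and to every characteristic $p$. Its condition on $p$ is necessary and sufficient, and is void for $p=0$. It allows $p$ to divide the degree of $f$, in which case $f$ may have no Newton-Puiseux root. We therefore replace Newton-Puiseux roots by a computation of the jacobian in graded algebras associated with $f$.

\medskip\noindent The last three sections concern plane curves. We show that in the excluded characteristics the approximate jacobian Newton diagram is not an equisingularity invariant. The factor of low contact is not determined by the semigroup (see \cite[Example 2]{GBG1}) and we do not classify it, but we show that for higher orders it acquires new packages of characteristic contact. Finally we drop the assumption that $h$ is a semi-root. For the first jacobian we find the exact range of validity of Michel's formula, and for the second one we show that topological invariance fails.

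\section{Branches, semigroup and semi-roots}\label{branches}

\noindent Let $K$ be an algebraically closed field of characteristic $p\ge 0$. Put $A=K[[x_1,\dots,x_d]]$ and $B=A[[y]]$. Let $\oA$ be the integral closure of $A$ in an algebraic closure of its field of fractions. It is a local ring with residue field $K$, and we denote its maximal ideal by $\mm$. The roots of Weierstrass polynomials lie in $\mm$, and $F(\eta)\in\oA$ is defined for all $F\in B$, $\eta\in\mm$. We fix compatible roots of the variables, so that $x^\alpha\in\oA$ for $\alpha\in\bQ^d_{\ge0}$. We write $u\sim v$ if $u$ and $v$ differ by a unit of $\oA$.

Vectors are ordered componentwise, and $\alpha<\beta$ means $\alpha\le\beta$, $\alpha\ne\beta$. We denote by $\pr\alpha$ the first coordinate of $\alpha$, and we put $\be=(1,0,\dots,0)$ and $t_+=\max(t,0)$. Given $\gamma_1,\dots,\gamma_g\in\bQ^d$ we set
\begin{gather*}
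M_i=\bZ^d+\bZ\gamma_1+\dots+\bZ\gamma_i,\qquad n_i=[M_i:M_{i-1}],\qquad N_i=n_1\cdots n_i,\\
n=N_g,\qquad l_i=n/N_i,\qquad \kappa_i=\sum_{s=1}^i(n_s-1)\gamma_s .
\end{gather*}
In particular $M_0=\bZ^d$, $N_0=1$ and $\kappa_0=0$.

\begin{Definition}\label{def}
Let $f^{(0)},\dots,f^{(g)}=f\in A[y]$ be Weierstrass polynomials with $\deg f^{(i)}=N_i$. We call $f$ a \emph{branch} with \emph{generators} $\gamma_1,\dots,\gamma_g$ and \emph{semi-roots} $f^{(0)},\dots,f^{(g-1)}$ if
\begin{enumerate}
\item $n_i>1$ for all $i$, $\gamma_1>0$, and $\gamma_{i+1}>n_i\gamma_i$ for $1\le i<g$;
\item for some root $\zeta$ of $f$ we have $f^{(i-1)}(\zeta)\sim x^{\gamma_i}$ for $1\le i\le g$.
\end{enumerate}
\end{Definition}

\noindent The first condition gives by induction $\kappa_{i-1}<\gamma_i$. The definition covers two classical situations.

\medskip\noindent\emph{Plane branches.} Let $d=1$ and let $p$ be arbitrary. By the Semigroup Theorem (see \cite{GBP1}) every irreducible Weierstrass polynomial of degree $n>1$ is a branch, with its key polynomials as semi-roots. Here $\gamma_i=\ob_i/n$, where $\ob_0=n,\ob_1,\dots,\ob_g$ are the generators of the semigroup of $f$. Thus $\ob_{k+1}$ is the intersection multiplicity $(f,f^{(k)})_0$. The polynomial $f^{(k)}$ is irreducible and its semigroup has conductor $N_k(\kappa_k-1)+1$. For $p=0$ the conductor is the Milnor number, and the characteristic approximate roots are semi-roots \cite{AM}.

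\medskip\noindent\emph{Quasi-ordinary branches.} Let $K=\bC$ and let $f$ be an irreducible quasi-ordinary polynomial with characteristic exponents $\lambda_1<\dots<\lambda_g$. Then $f$ is a branch with $\gamma_1=\lambda_1$ and $\gamma_{i+1}=n_i\gamma_i+\lambda_{i+1}-\lambda_i$, and its approximate roots of degrees $N_0,\dots,N_{g-1}$ are semi-roots \cite{GP1}.

\medskip\noindent For $d>1$ and $p>0$ our branches are given by equations of the same kind as the Teissier singularities of Mourtada and Schober \cite{MS}; see (\ref{relation}) below.

\section{Higher order jacobians and their Newton diagrams}\label{jacobians}

\noindent For $F,G\in B$ put
\[
\jac(G,F)=\frac{\partial G}{\partial x_1}\frac{\partial F}{\partial y}-\frac{\partial G}{\partial y}\frac{\partial F}{\partial x_1}.
\]
This is the jacobian determinant of the mapping $(G,x_2,\dots,x_d,F)$. The \emph{jacobian of order} $r$ is defined by
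\[
J_0(G,F)=F,\qquad J_{r}(G,F)=\jac\bigl(G,J_{r-1}(G,F)\bigr).
\]

Let $d=1$. As in \cite{Te}, $\Teis{L}{M}$ denotes the Newton diagram of $x^L+y^M$, where $x^\infty=y^\infty=0$. It has \emph{height} $M$ and \emph{inclination} $L/M$. If $F,G$ are coprime non-units and $J_r(G,F)\neq0$, the \emph{jacobian Newton diagram of order} $r$ is the Minkowski sum
\[
\Nj^r(G,F)=\sum_q\Teis{(F,q)_0}{(G,q)_0},
\]
where $q$ runs over the irreducible factors of $J_r(G,F)$, repeated according to multiplicity. For $r=1$ this is the Newton diagram of the discriminant of $(G,F)$.

\medskip\noindent The higher jacobians of a branch are governed by a family of polynomials. For integers $l,m,r\ge1$ and $a\in\bZ$ put $u^{[r]}=u(u+a)\cdots(u+(r-1)a)$ and
\[
\Psi_{l,m,a}(T)=\prod_{s=0}^{r-1}\Bigl(mT\frac{d}{dT}+sa\Bigr)(T-1)^l=\sum_{j=0}^l(-1)^{l-j}\binom lj(jm)^{[r]}\,T^j .
\]
The first expression shows that $\Psi_{l,m,a}=(T-1)^{(l-r)_+}\Theta$ with $\Theta\in\bZ[T]$. The integer $\theta(l,m,a):=\Theta(1)$ is given by
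\begin{equation}\label{theta}
\theta(l,m,a)=\begin{cases} m^r\,l(l-1)\cdots(l-r+1)&\text{if } r\le l,\\[2pt]
\sum_{j=0}^l(-1)^{l-j}\binom lj(jm)^{[r]}&\text{if } r>l.\end{cases}
\end{equation}

\begin{Lemma}\label{positive}
Suppose that $a\ge0$, or that $a<0$, $a$ divides $m$ and $r|a|\le lm$. Then $\theta(l,m,a)>0$.
\end{Lemma}

\begin{proof}
We may assume $r>l$. By Vandermonde's identity the series $E_u=\sum_{s\ge0}u^{[s]}z^s/s!$ satisfy $E_uE_v=E_{u+v}$. Hence $\theta(l,m,a)/r!$ is the coefficient of $z^r$ in $(E_m-1)^l$. If $a\ge0$, all coefficients of $E_m$ are positive. Otherwise $E_m$ is a polynomial of degree $m/|a|$ with positive coefficients, and $l<r\le lm/|a|$.
\end{proof}

\section{Approximate jacobians of a branch}\label{results}

\noindent Let $f$ be a branch. Fix $0\le k\le g-1$ and put $h=f^{(k)}$, $J_r=J_r(h,f)$. We number the variables so that $\pr\gamma_{k+1}>0$, and we consider the integers
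\[
l=l_{k+1},\qquad m=N_{k+1}\pr\gamma_{k+1},\qquad a=N_k(\pr\kappa_k-1).
\]

If $a<0$ then $a$ divides $m$. Indeed, write $\pr M_s=\frac1{t_s}\bZ$ with $t_s\in\bN$. Since $t_s/t_{s-1}\le n_s$, and $\pr\gamma_s\ge1/t_s$ whenever $t_s>t_{s-1}$, we have $(n_s-1)\pr\gamma_s\ge 1/t_{s-1}-1/t_s$. Thus $\pr\kappa_k\ge1-1/t_k$. So $a<0$ forces $a=-N_k/t_k$, and then $m/|a|=t_k\pr(n_{k+1}\gamma_{k+1})$ is an integer.

If $a\ge0$ we call every $r\ge1$ \emph{admissible} and we put $j_0=1$. If $a<0$ we call $r\ge1$ admissible when $r|a|\le lm$, and we put $j_0=\lceil r|a|/m\rceil$. In both cases $1\le j_0\le\min(r,l)$, and the number $(jm)^{[r]}$ is zero for $0\le j<j_0$ and positive for $j\ge j_0$. The order $r=1$ is always admissible. For a plane branch all orders are admissible unless $h$ is smooth. If $h$ is smooth the condition reads $r\le(f,h)_0$. Beyond this bound $J_r$ may vanish, as it does for $f=y^2-x^3$, $h=y$.

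For admissible $r$ put $\theta_{k+1}=\theta(l,m,a)$, $\theta_i=\theta(l_i,n_i,-1)$ for $i\ge k+2$, and
\[
\Omega_r=\binom{l}{j_0}\,(j_0m)^{[r]}\,(lm)^{[r]}\;\theta_{k+1}\prod_{i\ge k+2,\ l_{i-1}>r}\theta_i .
\]
By Lemma~\ref{positive}, $\Omega_r$ is a positive integer. Finally put
\begin{gather*}
\sigma=j_0n_{k+1}\gamma_{k+1}+r(\kappa_k-\be),\qquad D_{k+1}=N_{k+1}\bigl(\min(r,l)-j_0\bigr),\\
D_i=\min(n,rN_i)-\min(n,rN_{i-1})\quad\text{for } k+2\le i\le g .
\end{gather*}
We can now state our main result.

\begin{Theorem}\label{main}
Let $f$ be a branch, let $h=f^{(k)}$ be a semi-root of $f$ and let $r$ be admissible. Then $\Omega_r\ne0$ in $K$ if and only if there is a factorization
\[
J_r(h,f)=\Lambda\,\Gamma_{k+1}\cdots\Gamma_g
\]
in $B$ with the following properties:
\begin{enumerate}
\item[(a)] $\Lambda(\eta)\sim x^\sigma$ for every $\eta\in\mm$ such that $h(\eta)\in x^{\gamma_{k+1}}\oA$. In particular no such $\eta$ is a root of $\Lambda$.
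\item[(b)] $\Gamma_i$ is a Weierstrass polynomial of degree $D_i$ (equal to $1$ if $D_i=0$).
\item[(c)] Every root $\eta$ of $\Gamma_i$ satisfies $f(\eta)\sim x^{l_{i-1}\gamma_i}$ and $h(\eta)\sim x^{\gamma_{k+1}}$.
\end{enumerate}
In particular such a factorization always exists in characteristic zero.
\end{Theorem}

\noindent We prove Theorem~\ref{main} in Section~\ref{proof}. For $r=1$ we have $j_0=1$, $\theta_{k+1}=lm$ and $\theta_i=l_{i-1}$ for $i\ge k+2$. So $\Omega_1$ has the same prime divisors as $lm=n\pr\gamma_{k+1}$, and we get:

\begin{Corollary}\label{first}
The jacobian $\jac(f^{(k)},f)$ has a factorization $\Lambda\Gamma_{k+2}\cdots\Gamma_g$ satisfying (a) and (c), where $\Gamma_i$ is a Weierstrass polynomial of degree $n_1\cdots n_{i-1}(n_i-1)$, if and only if $p$ does not divide $n\pr\gamma_{k+1}$. For a plane branch this condition is $p\nmid(f,f^{(k)})_0$.
\end{Corollary}

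\noindent Let $d=1$, $K=\bC$, and let $(b_0,\dots,b_g)$ be the Puiseux characteristic of $f$. The order of $f(\eta)$ is a strictly increasing function of the contact of $\eta$ with $f$, and it equals $l_{i-1}\gamma_i$ when the contact is $b_i/b_0$. Moreover $\ord h(\eta)\ge\gamma_{k+1}$ exactly when this contact is at least $b_{k+1}/b_0$. So in this case Corollary~\ref{first} gives \cite[Theorem 1]{GBG1}, where $\Lambda$ is denoted by $\Gamma^{(k+1)}$. For convergent $f$ and $h$ our factors converge, because an irreducible convergent series is formally irreducible.

\begin{Example}
Let $h=y^2-x_1^3x_2$ and $f=(h^2-x_1^5x_2^2y)^2-x_1^{10}x_2^4h$. By Remark~\ref{construct} below, $f$ is a branch with generators $(\frac32,\frac12)$, $(\frac{13}4,\frac54)$, $(\frac{53}8,\frac{21}8)$, and $h=f^{(1)}$. Here $l=2$, $m=13$ and $a=1$. The decomposition $J_1=\Lambda\Gamma_3$ with $\deg\Gamma_3=4$ holds exactly for $p\ne2,13$. The decomposition $J_2=\Lambda\Gamma_2$ with $\deg\Gamma_2=4$ holds exactly for $p\neq2,3,7,13$, since $\Omega_2=2\cdot(13\cdot14)\cdot(26\cdot27)\cdot(2\cdot13^2)$.
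\end{Example}

\noindent For plane branches we deduce an arithmetical formula for the diagrams. Its case $r=1$, $K=\bC$ is \cite[Theorem 2]{GBG1}.

\begin{Theorem}\label{diagram}
Let $d=1$, let $c$ be the conductor of $f^{(k)}$, and let $r$ be admissible with $\Omega_r\ne0$ in $K$. Put $H=m\min(r,l)+r(c-1)$. Then
\[
\Nj^r(f^{(k)},f)=\Teis{l_kH}{H}+\sum_{i=k+2}^g\Teis{D_i\,\ob_i/N_{i-1}}{D_i\,\ob_{k+1}/n},
\]
where the terms with zero entries are omitted.
\end{Theorem}

\begin{proof}
If $q$ is an irreducible Weierstrass polynomial with a root $\eta$, then $(F,q)_0=\deg q\cdot\ord F(\eta)$. By (c), all irreducible factors of $\Gamma_i$ contribute diagrams of inclination $l_{i-1}\ob_i/\ob_{k+1}$, and their heights add up to $D_i\ob_{k+1}/n$. For $i=k+1$ the inclination is $l_k$ and the height is $m(\min(r,l)-j_0)$.

The function $(F,G)_0/(\deg F\deg G)$ on irreducible Weierstrass polynomials satisfies the strong triangle inequality in any characteristic \cite{GBP1}. If such a polynomial $q$ divides $\Lambda$, then by (a) the value of this function at $(h,q)$ is smaller than its value at $(h,f)$. Hence $(f,q)_0=l_k(h,q)_0$. This is also true for $q=x$. So $\Lambda$ contributes a diagram of inclination $l_k$ and height $(h,\Lambda)_0=N_k\sigma=j_0m+r(c-1)$.
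\end{proof}

\begin{Corollary}
Let $d=1$, $p=0$ and $\ob_0<\ob_1$. The pair of diagrams $\Nj^1(f^{(k)},f)$, $\Nj^2(f^{(k)},f)$ determines the numbers $l_k,c,\ob_{k+1},\dots,\ob_g$. These numbers determine $\Nj^r(f^{(k)},f)$ for all admissible $r$.
\end{Corollary}

\begin{proof}
The total height of $\Nj^r$ is $\ob_{k+1}+r(c-1)$, which gives $c$ and $\ob_{k+1}$. The inclinations of $\Nj^1$ are $l_{i-1}\ob_i/\ob_{k+1}$ for $k+1\le i\le g$, in increasing order. Since $l_i=\gcd(l_{i-1},\ob_i)$, they give successively $l_k,\ob_{k+2},\dots,\ob_g$. The second claim is read off from Theorem~\ref{diagram}.
\end{proof}

\noindent For instance, the semigroups $\langle4,14,31\rangle$ and $\langle4,6,35\rangle$ give the same diagram $\Nj^1(f^{(1)},f)$ by \cite[Example 4]{GBG1}. Their diagrams of order two have heights $41$ and $37$.

\section{Proof of Theorem \ref{main}}\label{proof}

\noindent We write $\doteq$ for equality up to a factor in $K^*$. For $1\le s\le g$ choose $\varphi_s\doteq f^{(s-1)}$ with $\varphi_s(\zeta)\in x^{\gamma_s}(1+\mm)$, and put $\varphi_{g+1}=f$.

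Fix $1\le i\le g$. A \emph{monomial of level} $i$ is a product $x^\delta\varphi_1^{j_1}\cdots\varphi_i^{j_i}$ with $\delta\in\bN^d$ and $j_s\in\bN$. Its \emph{weight} is $\delta+j_1\gamma_1+\dots+j_i\gamma_i$. Its \emph{symbol} is
\[
x^{\delta+j_1\gamma_1+\dots+j_{i-1}\gamma_{i-1}}\,Y^{j_i}\in\cR_i:=K[M_{i-1}][Y],
\]
where the domain $\cR_i$ is graded by $\wt x^\alpha=\alpha$ and $\wt Y=\gamma_i$. The monomial is \emph{standard} if $j_s<n_s$ for all $s<i$. By Weierstrass division every $F\in B$ is in a unique way a (possibly infinite) $K$-linear combination of standard monomials of level $i$. The weights of the monomials which occur are the \emph{$i$-weights} of $F$. Only finitely many monomials have a weight whose sum of coordinates lies below a given bound. This ensures the convergence of the successive approximations used below.

Every $\alpha\in M_{i-1}$ is uniquely of the form $\delta+\sum_{s<i}j_s\gamma_s$ with $\delta\in\bZ^d$ and $0\le j_s<n_s$. So the standard monomials have distinct symbols. Let $\cG_i\subset\cR_i$ be the linear span of these symbols. Since $\kappa_{i-1}<\gamma_i$, we have
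\begin{equation}\label{conductor}
x^\alpha Y^j\in\cG_i\qquad\text{if }\alpha\in M_{i-1}\text{ and }\alpha\ge\gamma_i .
\end{equation}
The \emph{lift} of an element of $\cG_i$ is the corresponding combination of standard monomials.

Let $I_i(\rho)$ be the set of series all of whose $i$-weights are $\ge\rho$. For $F\in I_i(\rho)$ let $\ini_i^\rho F\in\cG_i$ be the symbol of its part of weight $\rho$. If this is not zero, we say that $F$ \emph{has the $i$-initial form} $\ini_iF:=\ini_i^\rho F$. When $d>1$, a non-zero series need not have an initial form.

Up to a unit, a non-zero homogeneous element of $\cR_i$ is a product of factors $Y$ and $Y^{n_i}-\lambda x^{n_i\gamma_i}$ with $\lambda\in K^*$. Two homogeneous elements are \emph{coprime} if they share no such factor. They then generate the unit ideal of $\cR_i$. We put
\[
\Delta_i=Y^{n_i}-x^{n_i\gamma_i}.
\]

Call $w\in\bR^d_{>0}$ \emph{generic} if its coordinates are linearly independent over $\bQ$. A set of weights has the least element $\rho$ if and only if the minimum of $\langle w,\cdot\rangle$ on it equals $\langle w,\rho\rangle$ for all generic $w$. We denote by $\ord_w$ an extension to $\oA$ of the monomial valuation of $A$ with $\ord_wx^\delta=\langle w,\delta\rangle$.

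\medskip\noindent For $1\le s\le g$ there is a relation
\begin{equation}\label{relation}
c_s\varphi_{s+1}=\varphi_s^{n_s}-\mu_s+\psi_s,\qquad c_s\in K^*.
\end{equation}
Here $\mu_s$ is the standard monomial of level $s$ with symbol $x^{n_s\gamma_s}$, and $\psi_s$ is a combination of standard monomials of level $s$ with $j_s<n_s$ and weight $>n_s\gamma_s$. In the quasi-ordinary case this is \cite[Lemma 35]{GP2}. In general choose $c_s$ so that $F=c_s\varphi_{s+1}-\varphi_s^{n_s}$ has degree less than $N_s$. The standard monomials of $F$ have $j_s<n_s$, so their weights are distinct. Therefore $\ord_wF(\zeta)$ is the minimum of $\langle w,\cdot\rangle$ on these weights for generic $w$. Since $F(\zeta)\in x^{n_s\gamma_s}(-1+\mm)$, the least weight is $n_s\gamma_s$ and the corresponding coefficient is $-1$.

\begin{Lemma}\label{initial}
\begin{enumerate}
\item Every monomial of level $i$ has its symbol as $i$-initial form. Hence $\cG_i$ is a ring, $I_i(\rho)$ is the ideal generated by the monomials of weight $\ge\rho$, and $\ini_i^{\rho+\tau}(FG)=\ini_i^\rho F\cdot\ini_i^\tau G$ for $F\in I_i(\rho)$, $G\in I_i(\tau)$.
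\item If $FG$ has an $i$-initial form, then so have $F$ and $G$.
\item If $F$ has an $i$-initial form of weight $\rho$ which is coprime to $\Delta_i$, then $\ini_jF\doteq x^\rho$ for all $j>i$.
\item $\ini_if\doteq\Delta_i^{l_i}$. This form has weight $l_{i-1}\gamma_i$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. If $j_s\ge n_s$ for some $s<i$, replace $\varphi_s^{n_s}$ by $\mu_s+c_s\varphi_{s+1}-\psi_s$. We get one monomial with the same symbol and a lexicographically smaller sequence $(j_{i-1},\dots,j_1)$, together with monomials of greater weight. Iterating, we obtain the first claim. The others follow, because ideals of $B$ are closed.

2. Let $\nu_F(w)$ be the minimum of $\langle w,\cdot\rangle$ on the $i$-weights of $F$. Since $\cR_i$ is a domain, part 1 gives
\begin{equation}\label{additive}
\nu_{FG}(w)=\nu_F(w)+\nu_G(w)
\end{equation}
for generic $w$, and by continuity for all $w\in\bR^d_{>0}$. The functions $\nu_F$ and $\nu_G$ are concave and homogeneous. If their sum is linear, both are linear.

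3. A monomial of level $i$ is a monomial of level $j$ of the same weight. Its new symbol is obtained by substituting $x^{\gamma_i}$ for $Y$. This substitution annihilates a homogeneous element only if that element is divisible by $\Delta_i$.

4. We prove $\ini_i\varphi_{s+1}\doteq\Delta_i^{N_s/N_i}$ by induction on $s\ge i$. For $s=i$ this follows from (\ref{relation}). Let $s>i$. For $i\le t\le s$ the form $\ini_i\varphi_t$ has weight $(N_{t-1}/N_{i-1})\gamma_i$, which we write as $\gamma_t-\epsilon_t$. Then $\epsilon_i=0$ and $\epsilon_{t+1}>n_t\epsilon_t$, whence $\sum_{t=i}^s(n_t-1)\epsilon_t<n_s\epsilon_s$. So all $i$-weights of $\mu_s$ and $\psi_s$ are greater than $n_s(\gamma_s-\epsilon_s)$. By (\ref{relation}), $\ini_i\varphi_{s+1}\doteq(\ini_i\varphi_s)^{n_s}$.
\end{proof}

\noindent The next lemma is the key step. Define a $K$-bilinear bracket on $\cR_i$ by
\[
\{x^\alpha Y^j,x^\beta Y^t\}=N_{i-1}\,(t\pr\alpha-j\pr\beta)\;x^{\alpha+\beta+\kappa_{i-1}-\be}\,Y^{j+t-1}.
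\]
The coefficient is an integer, so the bracket makes sense in every characteristic.

\begin{Lemma}\label{bracket}
Let $G\in I_i(\rho)$, $F\in I_i(\tau)$, and put $\omega=\rho+\tau+\kappa_{i-1}-\gamma_i-\be$. Then $\jac(G,F)\in I_i(\omega)$ and $\ini_i^\omega\jac(G,F)\doteq\{\ini_i^\rho G,\ini_i^\tau F\}$.
\end{Lemma}

\begin{proof}
Replace $\varphi_1,\dots,\varphi_i$ by variables $u_1,\dots,u_i$ in the standard expansions of $G$ and $F$, and in the expressions $\varphi_s^{n_s}-\mu_s+\psi_s-c_s\varphi_{s+1}$ for $s<i$. We get series $\tilde G,\tilde F,E_1,\dots,E_{i-1}\in K[[x,u]]$. The passage from $(x,u)$ to $(x,u_1,E_1,\dots,E_{i-1})$ is a triangular change of coordinates with constant jacobian determinant. By the chain rule, the substitution $u_s=\varphi_s$ therefore maps
\[
\det\frac{\partial(\tilde G,E_1,\dots,E_{i-1},\tilde F)}{\partial(x_1,u_1,\dots,u_i)}
\]
to a non-zero constant multiple of $\jac(G,F)$.

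All monomials of this determinant have weight at least
\[
\rho+\tau+\sum_{s<i}n_s\gamma_s-\be-\sum_{s\le i}\gamma_s=\omega .
\]
Its part of weight $\omega$ is obtained by replacing each $E_s$ by the binomial $u_s^{n_s}-\mu_s$, and $\tilde G,\tilde F$ by their parts of weights $\rho,\tau$. By bilinearity we may suppose that these parts are monomials, with symbols $x^\alpha Y^j$ and $x^\beta Y^t$.

Multiply the columns by $x_1,u_1,\dots,u_i$ and pass to symbols. Take the factors $x^\alpha Y^j$, $x^{n_s\gamma_s}$ and $x^\beta Y^t$ out of the rows. The symbol of the determinant is then $x^{\alpha+\beta+\kappa_{i-1}-\be}Y^{j+t-1}$ times the determinant of an integer matrix. The rows of this matrix are the exponents of $x_1,u_1,\dots,u_i$ in the first monomial, in the quotients $u_s^{n_s}/\mu_s$, and in the second monomial.

We compute this integer over $\bQ$. For every $s<i$ add to the first column the column of $u_s$ multiplied by $\pr\gamma_s$. The first column becomes $(\pr\alpha,0,\dots,0,\pr\beta)$. The last column is $(j,0,\dots,0,t)$. The central block is triangular with diagonal $n_1,\dots,n_{i-1}$. So the determinant equals $N_{i-1}(t\pr\alpha-j\pr\beta)$.
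\end{proof}

\noindent If a polynomial $Q$ has an $i$-initial form, then $\deg_Y\ini_iQ\le\deg Q/N_{i-1}$. A Weierstrass polynomial for which equality holds will be called \emph{$i$-full}. If $Q$ is $i$-full of degree $eN_{i-1}$, then $\ini_iQ$ contains the term $Y^e$ and has weight $e\gamma_i$. By Lemma~\ref{initial}, monic factors of $i$-full polynomials are $i$-full.

We need a version of Hensel's lemma. For related statements at level $1$ see \cite{RS}.

\begin{Lemma}\label{hensel}
Suppose that $\ini_iF=SP$, where $S,P\in\cR_i$ are homogeneous and coprime, and $P$ is monic in $Y$. Then $F=GQ$, where $Q$ is $i$-full, $\ini_iQ\doteq P$ and $\ini_iG\doteq S$.
\end{Lemma}

\begin{proof}
Let $e=\deg_YP$ and let $\rho$ be the weight of $SP$. By (\ref{conductor}), $P\in\cG_i$. Since $\cG_i$ is a polynomial ring in $Y$, division by $P$ can be performed in $\cG_i$. In particular $S\in\cG_i$. Start with the lifts $G,Q$ of $S,P$. All weights of $F-GQ$ are $>\rho$.

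Among these weights choose $\tau$ with the smallest sum of coordinates. Let $W$ be the symbol of the part of $F-GQ$ of weight $\tau$. Write $W=SU+PV$ with $U,V\in\cR_i$ homogeneous and $\deg_YU<e$. The weight of $U$ is $\tau-\rho+e\gamma_i$, so its coefficients have weights $\ge\gamma_i$. Thus $U\in\cG_i$ by (\ref{conductor}), and $V\in\cG_i$ by division. Add the lifts of $V$ and $U$ to $G$ and $Q$ respectively. This removes the weight $\tau$ from $F-GQ$ and otherwise changes only terms of weight $>\tau$. In the limit $F=GQ$.

Finally, $Q-\varphi_i^e$ is a combination of standard monomials with $j_i<e$ and weight $\ge e\gamma_i$. They have degree less than $eN_{i-1}$, and they vanish at $x=0$ because $\kappa_{i-1}<\gamma_i$. So $Q$ is a constant multiple of an $i$-full polynomial.
\end{proof}

\begin{Lemma}\label{values}
Let $Q$ be $i$-full of degree $eN_{i-1}>0$, and let $\eta\in\mm$ satisfy $Q(\eta)\in x^{e\gamma_i}\oA$.
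\begin{enumerate}
\item If $F\in I_i(\rho)$, then $F(\eta)\in x^\rho\oA$. If moreover $\ini_i^\rho F=0$, then $F(\eta)\in x^\rho\mm$.
\item Let $F$ have an $i$-initial form of weight $\rho$. Suppose that $\ini_iF\doteq x^\rho$, or that $Q(\eta)=0$ and $\ini_iF$ is coprime to $\ini_iQ$. Then $F(\eta)\sim x^\rho$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1. The series $F$ lies in the ideal generated by its standard monomials. So it suffices to show that $\varphi_s(\eta)/x^{\gamma_s}\in\oA$ for $s\le i$. Let $b$ run over the standard monomials with $\delta=0$ and $j_i<e$. They form an $A$-basis of the polynomials of degree less than $\deg Q$. Write $\varphi_sb=R_b+QS_b$ with $\deg R_b,\deg S_b<\deg Q$. Each step of this division replaces a factor $\varphi_i^e$ by a constant multiple of $Q$ plus terms of lower degree and weight $\ge e\gamma_i$. Hence
\[
R_b\in I_i(\gamma_s+\wt b),\qquad S_b\in I_i(\gamma_s+\wt b-e\gamma_i).
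\]
Evaluate at $\eta$ and divide by $x^{\gamma_s+\wt b}$. We see that the vector $(b(\eta)/x^{\wt b})_b$, which has a coordinate equal to $1$, is an eigenvector of a matrix with entries in $\oA$. The eigenvalue is $\varphi_s(\eta)/x^{\gamma_s}$. It is integral over $\oA$, so it belongs to $\oA$.

2. Multiplying a B\'ezout identity by a suitable monomial and using (\ref{conductor}), we get $U\ini_iF+V\ini_iQ=x^\alpha$ with $\alpha\in\bN^d$ and homogeneous $U,V\in\cG_i$. In the first case we can take $V=0$. Let $\tilde U$ be the lift of $U$. By part 1,
\[
\tilde U(\eta)F(\eta)\in x^\alpha(1+\mm),\qquad \tilde U(\eta)\in x^{\alpha-\rho}\oA,\qquad F(\eta)\in x^\rho\oA .
\]
So $F(\eta)/x^\rho$ is a unit.
\end{proof}

\begin{Remark}\label{construct}
At level $i$, Lemma~\ref{initial}(1) and Lemma~\ref{values} use (\ref{relation}) only for $s<i$. So they apply as soon as $f^{(i-1)}$ is a branch with generators $\gamma_1,\dots,\gamma_{i-1}$ (or has degree one, if $i=1$) and $\gamma_i$ satisfies the first condition of Definition~\ref{def}. By Lemma~\ref{values}(2), every $i$-full polynomial $Q$ with $\ini_iQ\doteq Y^{n_i}-\lambda x^{n_i\gamma_i}$, $\lambda\ne0$, is then a branch with generators $\gamma_1,\dots,\gamma_i$ and semi-roots $f^{(0)},\dots,f^{(i-1)}$.
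\end{Remark}

\noindent We now compute the initial forms of $J_r$. Put $\rho_0=l_k\gamma_{k+1}+r(\kappa_k-\be)$.

\begin{Lemma}\label{key}
\begin{enumerate}
\item We have $J_r\in I_{k+1}(\rho_0)$. The integer $\binom l{j_0}(j_0m)^{[r]}(lm)^{[r]}\theta_{k+1}$ is non-zero in $K$ if and only if
\[
\ini_{k+1}^{\rho_0}J_r\doteq x^\sigma P\,\Delta_{k+1}^{(l-r)_+},
\]
where $P$ is monic in $Y$ of degree $D_{k+1}/N_k$ and coprime to $Y\Delta_{k+1}$.
\item Let $i\ge k+2$ and $l_{i-1}>r$, and let $\theta_{k+1},\dots,\theta_{i-1}$ be non-zero in $K$. Then $J_r$ has an $i$-initial form of degree $l_{i-1}-r$ in $Y$. The multiplicity of $\Delta_i$ in this form equals $(l_i-r)_+$ if and only if $\theta_i\ne0$ in $K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
In both parts we apply Lemma~\ref{bracket} $r$ times, starting from Lemma~\ref{initial}(4).

1. Here $\ini_{k+1}h\doteq Y$ and $\{Y,x^\beta Y^t\}=-N_k(\pr\beta)\,x^{\beta+\kappa_k-\be}Y^t$. For $\beta=jn_{k+1}\gamma_{k+1}+s(\kappa_k-\be)$ we have $N_k\pr\beta=jm+sa$. Expanding $\Delta_{k+1}^l$ we obtain $J_r\in I_{k+1}(\rho_0)$ and
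\[
\ini_{k+1}^{\rho_0}J_r\doteq x^{r(\kappa_k-\be)}\,Y^{l_k}\,\Psi_{l,m,a}\bigl(x^{n_{k+1}\gamma_{k+1}}Y^{-n_{k+1}}\bigr).
\]
This has the stated form if and only if, over $K$, the polynomial $\Psi_{l,m,a}$ has order $j_0$ at $0$, degree $l$, and order $(l-r)_+$ at $1$. These conditions mean respectively that $\binom l{j_0}(j_0m)^{[r]}$, $(lm)^{[r]}$ and $\theta_{k+1}$ do not vanish in $K$.

2. Here $\ini_ih\doteq x^{\gamma_{k+1}}$. The operator $\{x^{\gamma_{k+1}},\cdot\}$ is $\partial/\partial Y$ multiplied by a monomial in $x$ and by the integer $N_{i-1}\pr\gamma_{k+1}=mn_{k+2}\cdots n_{i-1}$. Since $l_s>r$ for $s<i$, formula (\ref{theta}) and our assumption show that this integer and $l_{i-1}(l_{i-1}-1)\cdots(l_{i-1}-r+1)$ are non-zero in $K$. So $\ini_iJ_r$ exists, has degree $l_{i-1}-r$ in $Y$, and equals, up to a unit of $\cR_i$,
\[
\frac{\partial^r}{\partial Y^r}\Delta_i^{l_i}=x^{l_{i-1}\gamma_i}\,Y^{-r}\,\Psi_{l_i,n_i,-1}\bigl(Y^{n_i}x^{-n_i\gamma_i}\bigr).
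\]
The last claim follows from the definition of $\theta_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Sufficiency.} Let $\Omega_r\ne0$ in $K$. Lemma~\ref{key}(1) and two applications of Lemma~\ref{hensel} give $J_r=\Lambda\Gamma_{k+1}Q_{k+1}$. Here $\ini_{k+1}\Lambda\doteq x^\sigma$, and $\Gamma_{k+1}$, $Q_{k+1}$ are $(k+1)$-full with initial forms $P$ and $\Delta_{k+1}^{(l-r)_+}$, up to constants.

We construct by induction on $i$ factorizations
\[
J_r=\Lambda\Gamma_{k+1}\cdots\Gamma_iQ_i
\]
in which $Q_i$ is a Weierstrass polynomial of degree $N_i(l_i-r)_+$, and every $\Gamma_s$ is $s$-full with $\ini_s\Gamma_s$ coprime to $\Delta_s$. Suppose that this is done for $i-1\ge k+1$. If $l_{i-1}\le r$, then $Q_{i-1}=1$ and we put $\Gamma_i=Q_i=1$. Let $l_{i-1}>r$. By Lemma~\ref{initial}(3), the $i$-initial form of $\Lambda\Gamma_{k+1}\cdots\Gamma_{i-1}$ is a unit of $\cR_i$. By Lemmas~\ref{key}(2) and \ref{initial}(2), $Q_{i-1}$ has an $i$-initial form of degree $l_{i-1}-r$, in which $\Delta_i$ has multiplicity $(l_i-r)_+$. So $Q_{i-1}$ is $i$-full, and Lemma~\ref{hensel} splits it as $\Gamma_iQ_i$ with the required properties.

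We have $Q_g=1$, and $\deg\Gamma_i=(n-rN_{i-1})_+-(n-rN_i)_+=D_i$ for $i\ge k+2$. This proves (b). Property (a) is Lemma~\ref{values}(2) at level $k+1$ with $Q=h$. Property (c) is Lemma~\ref{values}(2) at level $i$ with $Q=\Gamma_i$, because $\ini_if$ and $\ini_ih$ are coprime to $\ini_i\Gamma_i$.

\medskip\emph{Necessity.} Suppose that a factorization with (a), (b) and (c) exists. We first recover the initial forms of its factors. Fix $j$ with $D=D_j>0$, put $\beta=l_{j-1}\gamma_j$, and let
\[
\chi(T)=T^D+\chi_1T^{D-1}+\dots+\chi_D\in A[T]
\]
be the characteristic polynomial of multiplication by $f$ on $A[y]/(\Gamma_j)$. Its roots are the values of $f$ at the roots of $\Gamma_j$. Using (c) and the valuations $\ord_w$, we see that all exponents of $\chi_s$ are $\ge s\beta$, and that $\chi_D$ is $x^{D\beta}$ times a unit. The weights $l_{i-1}\gamma_i$ increase strictly with $i$. So by Lemma~\ref{initial}(4) the polynomial $\chi(f)$ is $i$-full for $i\le j$. Up to a constant, its $i$-initial form is a power of $\Delta_i$ if $i<j$. Its $j$-initial form is coprime to $\Delta_j$.

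By the Cayley-Hamilton theorem $\Gamma_j$ divides $\chi(f)$. Hence $\Gamma_j$ is $i$-full for $i\le j$, and with Lemma~\ref{initial}(3) we get
\begin{equation}\label{gammas}
\ini_i\Gamma_j\doteq\Delta_i^{D_j/N_i}\ \text{ for } i<j,\qquad \ini_i\Gamma_j\ \text{ is coprime to }\Delta_i\ \text{ for } i\ge j .
\end{equation}
The same argument with $h$ in place of $f$ shows that $\ini_{k+1}\Gamma_{k+1}$ is coprime to $Y$.

The product $\Gamma_{k+1}\cdots\Gamma_g$ is $(k+1)$-full of degree $N_{k+1}(l-j_0)$, so its initial form has weight $\rho_0-\sigma$. Since $J_r\in I_{k+1}(\rho_0)$, formula (\ref{additive}) gives $\Lambda\in I_{k+1}(\sigma)$. By (a) and Lemma~\ref{values}(1), applied to a root of $h$, we have $\ini_{k+1}^\sigma\Lambda\ne0$. If this form had positive degree in $Y$, then by Lemma~\ref{hensel} the series $\Lambda$ would have a $(k+1)$-full factor of positive degree. By Lemma~\ref{values}(1) a root $\eta$ of this factor would satisfy $h(\eta)\in x^{\gamma_{k+1}}\oA$, contrary to (a). Hence $\ini_i\Lambda\doteq x^\sigma$ for $i=k+1$, and so for all $i\ge k+1$.

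By (\ref{gammas}), for every $i\ge k+1$ the multiplicity of $\Delta_i$ in $\ini_iJ_r$ is
\[
\sum_{j>i}D_j/N_i=(l_i-r)_+ .
\]
In particular $\ini_{k+1}J_r$ has the form described in Lemma~\ref{key}(1), and so $\binom l{j_0}(j_0m)^{[r]}(lm)^{[r]}\theta_{k+1}\ne0$ in $K$. Lemma~\ref{key}(2) now shows, by induction on $i$, that $\theta_i\ne0$ in $K$ whenever $l_{i-1}>r$. Therefore $\Omega_r\ne0$ in $K$.
\end{proof}

\section{The excluded characteristics}

\noindent From now on $d=1$. By Theorem~\ref{diagram}, if $p\nmid\ob_{k+1}$ then $\Nj^1(f^{(k)},f)$ depends only on $\ob_0,\dots,\ob_g$. In the remaining case no formula in terms of these numbers exists.

\begin{Proposition}
Suppose that $p$ divides $\ob_{k+1}$. Let $F$ run over the branches with the same generators as $f$ and with $k$-th semi-root $h$. Then the total height $(h,\jac(h,F))_0$ of $\Nj^1(h,F)$ takes infinitely many values.
\end{Proposition}

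\begin{proof}
Let $(x(t),y(t))$ be a primitive parametrization of $h=0$, and write $G|_h=G(x(t),y(t))$. For every $j$ not smaller than the conductor $c$ of $h$ there is a polynomial $v_j$ of degree less than $N_k$ with $v_j|_h=t^j$. Its standard monomials of level $k+1$ do not involve $h$, so their weights are distinct. By Lemma~\ref{values}(2) we get $\ini_{k+1}v_j\doteq x^{j/N_k}$. Note that $m>N_k\kappa_k\ge c$. Put
\[
F_{k+1}=h^{n_{k+1}}-v_m,\qquad F_i=F_{i-1}^{n_i}-h\mu_i'\quad(k+2\le i\le g).
\]
Here $\mu_i'$ is the standard monomial of level $i$, formed with $f^{(0)},\dots,f^{(k)}$, $F_{k+1},\dots,F_{i-1}$, whose symbol is $x^{n_i\gamma_i-\gamma_{k+1}}$. It exists by (\ref{conductor}). It is divisible by $x$, and $\deg h\mu_i'<N_k+N_{i-1}\le N_i$. By Remark~\ref{construct} and induction, $F_i$ is a branch with generators $\gamma_1,\dots,\gamma_i$. For the same reason $F=F_g+v_j$ is a branch with the generators of $f$ when $j$ is large.

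We have $F|_h=\pm t^{lm}+t^j$, and $p$ divides $lm=\ob_{k+1}$. Along the parametrization $(-\partial h/\partial y,\partial h/\partial x)=u(t)(x'(t),y'(t))$ for some non-zero $u\in K((t))$. Therefore
\[
\jac(h,F)|_h=u(t)\,\frac{d}{dt}(F|_h)=j\,u(t)\,t^{j-1}.
\]
It remains to let $j$ run over the large integers prime to $p$.
\end{proof}

\section{The factor of low contact}

\noindent Let $p=0$ and let $(b_0,\dots,b_g)$ be the Puiseux characteristic of $f$. The contacts of the roots of $\Lambda$ with $f$ are not determined by this sequence. We show that, above the first characteristic exponent, their dependence on $r$ is determined. Let $z_r(\tau)$ be the number of Newton-Puiseux roots of $J_r$, counted with multiplicity, whose contact with $f$ equals $\tau$.

\begin{Proposition}
Let $b_0<b_1$, $k\ge1$ and $b_1/b_0<\tau<b_{k+1}/b_0$. Then for every $r\ge1$
\[
z_r(\tau)=z_1(\tau)+\begin{cases}(r-1)\,n_1\cdots n_{i-1}(n_i-1)&\text{if }\tau=b_i/b_0,\ 2\le i\le k,\\ 0&\text{otherwise.}\end{cases}
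\]
\end{Proposition}

\begin{proof}
Fix $2\le i\le k+1$ and an irrational number $\tau$ between $b_{i-1}/b_0$ and $b_i/b_0$. It suffices to show that the number of roots of contact greater than $\tau$ grows by $N_k-N_{i-1}$ when we pass from $J_r$ to $J_{r+1}$, $r\ge1$. Here contact with $f$ may be replaced by contact with $h$. Put $e=N_k/N_{i-1}$ and
\[
\kappa=\kappa_{i-1}=\sum_{s<i}\Bigl(\frac{N_{i-1}}{N_{s-1}}-\frac{N_{i-1}}{N_s}\Bigr)\frac{b_s}{b_0}>1 .
\]

Let $\xi$ be a root of $h$, and give $x,y$ the weights $1,\tau$. For $0\ne F\in B$ the initial part of $F(x,y+\xi)$ is a constant multiple of a monomial $x^uy^j$. Put $j(F)=j$, $\nu(F)=u+j\tau$ and $\alpha(F)=u-j\kappa$. These three functions are additive on products. Let $F$ be irreducible. If its contact with $h$ exceeds $\tau$, then $F$ has $jN_{i-1}$ roots, and for $s<i$ exactly $j(N_{i-1}/N_{s-1}-N_{i-1}/N_s)$ of them have contact order $b_s/b_0$ with $\xi$. Thus $\alpha(F)=0$. Otherwise $j=0$ and $\alpha(F)>0$. So for every $F$ we have $\alpha(F)\ge0$, and $N_{i-1}j(F)$ counts the roots of contact greater than $\tau$. Moreover $j(h)=e$ and $\alpha(h)=0$.

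Write $\partial F=\jac(h,F)$. The jacobian commutes with the substitution of $y+\xi$ for $y$, and
\[
\jac(x^{e\kappa}y^e,x^uy^j)=-e(u-j\kappa)\,x^{u+e\kappa-1}y^{j+e-1}.
\]
Hence
\begin{equation}\label{step}
\alpha(F)>0\ \Longrightarrow\ j(\partial F)=j(F)+e-1\ \text{ and }\ \alpha(\partial F)=\alpha(F)+\kappa-1>0 .
\end{equation}
So it is enough to prove that $\alpha(J_1)>0$.

Put $F_0=f$. As long as $\alpha(F_s)=0$, put $F_{s+1}=F_s^e-\lambda_sh^{j(F_s)}$, with $\lambda_s\in K$ chosen to cancel the initial parts. Then $\partial F_{s+1}=eF_s^{e-1}\partial F_s\ne0$, so $\alpha(\partial F_s)=\alpha(J_1)$ for all $s$. The numbers $\nu(\partial F_s)-\nu(F_s)$ are bounded below by $\nu(h)-1-\tau$. At each step they decrease by $\nu(F_{s+1})-e\nu(F_s)$, which is a positive integer multiple of $\kappa+\tau$ if $\alpha(F_{s+1})=0$. Therefore we reach an $F_s$ with $\alpha(F_s)>0$. By (\ref{step}), $\alpha(J_1)=\alpha(\partial F_s)>0$.
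\end{proof}

\section{Relation with Michel's theorem}

\noindent Let $p$ be arbitrary, and let $F,G\in K[[x,y]]$ be non-units such that $FG$ is reduced. Take a non-empty sequence of point blow-ups $X\to\operatorname{Spec}K[[x,y]]$ after which the reduced total transform $Z$ of $FG=0$ has normal crossings. For a component $E$ of $Z$ let $F_E$ and $G_E$ be the orders of $F$ and $G$ along $E$, and let $v_E$ be the number of other components meeting $E$. The \emph{determinant} of a node $E\cap E'$ of $Z$ is the integer $F_EG_{E'}-F_{E'}G_E$, defined up to sign. For $K=\bC$, Michel's theorem \cite{Mi} gives
\begin{equation}\label{michel}
\Nj^1(G,F)=\sum_{E\ \mathrm{exceptional}}(v_E-2)\Teis{F_E}{G_E},
\end{equation}
where terms with a negative coefficient are to be moved to the left-hand side.

\begin{Theorem}\label{pairs}
The following conditions are equivalent:
\begin{enumerate}
\item $\jac(G,F)\ne0$ and formula (\ref{michel}) holds;
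\item every non-zero determinant of a node of $Z$ is non-zero in $K$.
\end{enumerate}
If $F$ and $G$ are irreducible, they hold if and only if $p\nmid(F,G)_0$.
\end{Theorem}

\noindent When $G$ is smooth this is a statement about polar curves, and we make no claim of novelty for that case. The numbers $\delta_E$ in the proof play the role of the different function of \cite{CTT}.

\begin{proof}
Blowing up a node creates two nodes with the same determinant. Blowing up any other point of the exceptional divisor creates a node of determinant zero. Neither operation changes condition 2 or the right-hand side of (\ref{michel}).

The form $\omega=dF\wedge dG/(FG)$ is a regular section of $K_X+Z$. In local coordinates $z_1,z_2$ with $Z=\{z_1z_2=0\}$ we have $\omega=u\,dz_1\wedge dz_2/(z_1z_2)$, where $u(0)$ is the determinant of the node, taken in $K$. The nodes on the strict transform of $F=0$ have non-zero determinants. So both conditions imply $\omega\ne0$, which we now assume. The divisor of this section is $\tilde J+\sum\delta_EE$, where $\tilde J$ is the strict transform of $\jac(G,F)=0$, the sum runs over the exceptional components, and $\delta_E\ge0$. By adjunction its intersection number with an exceptional $E$ is $v_E-2$.

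Fix positive integers $s,t$. After blowing up nodes we may suppose that $F^s$ and $G^t$ generate the invertible ideal of the divisor $W=\sum\min(sF_E,tG_E)E$. For the strict transform $\tilde q$ of an irreducible curve $q=0$ we have $W\cdot\tilde q=\min(s(F,q)_0,t(G,q)_0)$. The support function of $\Teis LM$ is $\min(sL,tM)$. So the difference of the support functions of the two sides of (\ref{michel}) at $(s,t)$ is
\[
W\cdot\tilde J-W\cdot(K_X+Z)=-\sum_E\delta_E\,(W\cdot E).
\]
For exceptional $E$, the number $-W\cdot E$ is the degree of the mapping $(F^s:G^t)$ from $E$ to the projective line. It is non-negative. It is positive exactly when $sF_E=tG_E$ and $E$ contains a node of non-zero determinant.

If condition 2 holds, $\omega$ does not vanish at such a node, so $\delta_E=0$ whenever $W\cdot E\ne0$. The support functions agree for all $s,t$, and (\ref{michel}) follows. If condition 2 fails, blow up a node whose determinant is a non-zero multiple of $p$. The new component $E$ has $\delta_E>0$ and contains nodes of non-zero determinant. So the support functions differ at $(s,t)=(G_E,F_E)$.

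Finally let $F$ and $G$ be irreducible. The divisors of $F$ and $G$ have zero intersection with each exceptional $E$. Hence $\sum_{E'}(F_EG_{E'}-F_{E'}G_E)=0$, where $E'$ runs over the neighbours of $E$. Thus the determinants form a flow on the dual tree of $Z$, whose source and sink are the two strict transforms. They vanish outside the path joining these two vertices. Along the path they equal their value at its ends, which is $\pm(F,G)_0$.
\end{proof}

\noindent For higher orders there is no analogue of (\ref{michel}) for arbitrary pairs, even for two complex branches. So the invariance given by Theorem~\ref{diagram} does require an assumption on $h$.

\begin{Example}
Let $K=\bC$, $G=y^2-x^3$ and $F_\lambda=y^2-\lambda x^3$ with $\lambda\ne0,1$. All the pairs $(G,F_\lambda)$ are equisingular, and
\[
J_2(G,F_\lambda)=6(1-\lambda)\,x\,(4y^2+3x^3).
\]
Hence $(F_\lambda,J_2(G,F_\lambda))_0$ is infinite for $\lambda=-3/4$ and equals $8$ otherwise. Therefore $\Nj^2(G,F_\lambda)$ depends on $\lambda$.
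\end{Example}

\end{document}
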